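\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Obstructions to quantization on closed surfaces]{On obstructions to deformation quantization of moduli spaces of flat connections on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
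We show that the Goldman Poisson algebra of a closed surface need not have a deformation quantization. For each genus $g\geq2$ we find a connected solvable algebraic group for which no quantization exists, even for the reduced moduli space. We also find a supergroup of dimension $(2|4)$ for which none exists in any of these genera. In both cases an open part of the moduli space is the product of a smooth factor and a linear Hamiltonian reduction, and the obstruction comes from the reduction.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a compact oriented surface and $G$ a linear algebraic group with a non-degenerate invariant symmetric form on its Lie algebra. The algebra
$$A_\Sigma(G)=\Of\bigl(\Hom(\pi_1\Sigma,G)\bigr)^G$$
of functions on the moduli space of flat connections carries the Poisson bracket of Goldman \cite{Go}. The subject of this note is the question whether this bracket can always be quantized.

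For surfaces with boundary the answer is positive. Andersen, Mattes and Reshetikhin \cite{AMR} quantized the algebra of chord diagrams on such surfaces, and Li-Bland and \v Severa \cite{LS2} obtained a star product for every $G$ from a Drinfeld associator (see \cite{Pu} for its dependence on choices). For closed surfaces and $G=SL_2$ a quantization is given by the skein algebra \cite{Tu,BFK}. For other reductive groups one uses quantum Hamiltonian reduction \cite{AGS,BBJ}, and the combinatorial approach was extended to $GL(1|1)$ on the torus in \cite{AGPS}. Factorization homology produces a candidate for general $G$ and $\Sigma$ \cite{KKMP}. As far as we know, it has remained open whether a quantization exists for all $G$ when $\Sigma$ is closed.

We show that it does not. For every closed $\Sigma$ of genus $g\geq2$ there is a connected solvable group $G$ such that neither $A_\Sigma(G)$ nor its quotient by the nilradical has a deformation quantization (Theorem \ref{thm:even}). If supergroups are allowed, one group of dimension $(2|4)$ serves for all these genera (Theorem \ref{thm:odd}). We do not require a quantization to be differential, equivariant or natural, so the failure is not a defect of any particular construction.

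Our groups are double extensions of abelian Lie algebras. Using coisotropic reduction, we identify an open part of the moduli space with the product of a smooth Poisson variety and the Hamiltonian reduction of a vector space by a commutative group. These reductions are flexible enough to contain the cotangent bundle of any affine scheme, and the cotangent bundle of a cusp is obstructed. In the odd case the reductions are finite-dimensional, and we use a representation-theoretic argument in the spirit of Mathieu's examples of non-quantizable Poisson algebras \cite{Ma}.

Let us say what we do not prove. Our groups are not reductive, and the ordinary ones depend on the genus. We do not treat the torus. Our results also do not decide whether links in a thickened closed surface have a universal Vassiliev invariant in the sense of \cite{AMR}.

\section{Quantizations and localization}

We work over $\C$. Algebras are unital and $\mathbb Z/2$-graded, and commutators are understood in the graded sense. A reader interested only in ordinary groups can take everything to be even and skip Section \ref{sec:grass}.

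\begin{defn}
A \emph{quantization} of a Poisson algebra $A$ is an associative $\C[\![\hbar]\!]$-algebra $A_\hbar$, complete in the $\hbar$-adic topology and without $\hbar$-torsion, together with an isomorphism of algebras $A_\hbar/\hbar A_\hbar\cong A$ under which $[a,b]/\hbar$ reduces to the Poisson bracket.
\end{defn}

A non-zero element of $A_\hbar[\hbar^{-1}]$ is of the form $\hbar^ka$ with $a\in A_\hbar\setminus\hbar A_\hbar$. We shall call the image of $a$ in $A$ its \emph{symbol}.

The following two facts are standard. We prove them since our algebras will not always be Noetherian.

\begin{prop}\label{prop:loc}
Let $A_\hbar$ be a quantization of $A$ and $s\in A$ an even element. Then $A'=A[s^{-1}]$ has a quantization $A'_\hbar$, with a homomorphism $A_\hbar\to A'_\hbar$ lifting $A\to A'$. If $s$ is not a zero divisor then this homomorphism is injective and $A_\hbar\cap\hbar^kA'_\hbar=\hbar^kA_\hbar$ for all $k$.
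\end{prop}
\begin{proof}
Let $\hat s$ be an even lift of $s$. The operator $[\hat s,\cdot\,]$ is nilpotent on $A_\hbar/\hbar^m$, so the powers of $\hat s$ form a two-sided denominator set in this algebra. Localization is exact, hence $(A_\hbar/\hbar^m)[\hat s^{-1}]$ is flat over $\C[\hbar]/\hbar^m$ and reduces to $A'$. We define $A'_\hbar$ as the inverse limit. It induces the correct bracket, since a bracket on $A$ has only one extension to $A'$. If $A\to A'$ is injective then $A_\hbar\cap\hbar A'_\hbar=\hbar A_\hbar$, and the last claim follows by induction.
\end{proof}

\begin{prop}\label{prop:weights}
Let $h\in A$ be an even element such that $A=\bigoplus_{k\in\mathbb Z}A^k$, where $\{h,\cdot\,\}$ acts on $A^k$ by $k$. Let $\hat h\in A_\hbar$ be an even lift of $h$, let $\delta=[\hat h,\cdot\,]/\hbar$, and set
$$A_\hbar^k=\{a\in A_\hbar\mid(\delta-k)^ja\to0\text{ as }j\to\infty\}.$$
Then $A_\hbar^k$ is $\hbar$-adically complete, $A^k_\hbar/\hbar A^k_\hbar=A^k$, and $A^k_\hbar A^l_\hbar\subset A^{k+l}_\hbar$.
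\end{prop}
\begin{proof}
Every element of $A_\hbar/\hbar^m$ is killed by a product of operators $\delta-k$. This algebra is therefore the direct sum of the generalized eigenspaces of $\delta$. The decomposition is a grading, as $\delta$ is a derivation, and it is compatible with multiplication by $\hbar$ and with decreasing $m$. The space $A^k_\hbar$ is the inverse limit of the $k$-th summands.
\end{proof}

\section{Cotangent bundles of singular schemes}

Let $X$ be a smooth affine variety and $Y\subset X$ a closed subscheme. Let $J\subset\Of(T^*X)$ be the ideal generated by the equations of $Y$. We define the Poisson algebra of functions on the cotangent bundle of $Y$ by
$$\Sy(Y)=\{a\in\Of(T^*X)\mid\{J,a\}\subset J\}/J.$$
Its elements are the symmetric multiderivations of $\Of(Y)$. We need only the following rules, which are immediate from the definition. The algebra $\Sy(Y)$ does not change if we replace $X$ by an affine open subset containing $Y$, or the pair $(X,Y)$ by $(X\times\C^N,Y\times0)$. If $X'$ is smooth then $\Sy(Y\times X')=\Sy(Y)\otimes\Of(T^*X')$.

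\begin{prop}\label{prop:cusp}
Let $Y\subset\C^2$ be the curve $v^2=u^3$. Then $\Sy(Y)$ is the subalgebra
$$\Cu=\C1\oplus\operatorname{span}\{z^kh^m\mid m\geq0,\ k+2m\geq2\}$$
of the Poisson algebra $\C[z^{\pm1},h]$ with $\{h,z\}=z$.
\end{prop}
\begin{proof}
Put $u=z^2$, $v=z^3$, and let $p_u,p_v$ be the momenta. Then $\Sy(Y)$ consists of the elements of $\C[z^2,z^3][p_u,p_v]$ killed by $2\partial_{p_v}-3z\partial_{p_u}$. After we invert $z$, the kernel of this operator is $\C[z^{\pm1},h]$, where
$$h=2z^2p_u+3z^3p_v,\qquad\{h,z\}=z.$$
The monomials occurring in $z^kh^m$ are $z^{k+2m+j}p_u^{m-j}p_v^j$ for $0\leq j\leq m$, and different pairs $(k,m)$ give different monomials. All the exponents $k+2m+j$ lie in $\{0,2,3,\dots\}$ precisely when $k=m=0$ or $k+2m\geq2$.
\end{proof}

\begin{thm}\label{thm:cusp}
For every Poisson algebra $Z\neq0$, the Poisson algebra $Z\otimes\Cu$ has no quantization.
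\end{thm}
\begin{proof}
Suppose that $A_\hbar$ quantizes $A=Z\otimes\Cu$. By Proposition \ref{prop:loc} it is contained in a quantization $A'_\hbar$ of
$$A'=A[z^{-2}]=Z\otimes\C[z^{\pm1},h].$$
We apply Proposition \ref{prop:weights} to both algebras, with the same lift of $h$. For $k\geq2$ we have $A^k=A'^k=Z\otimes z^k\C[h]$. The inclusion $A^k_\hbar\subset A'^k_\hbar$ is thus bijective modulo $\hbar$, and hence bijective.

Let $\zeta\in A'^1_\hbar$ be an even lift of $z$. Although $\zeta$ is not in $A_\hbar$, we have just seen that $\zeta^2$, $\zeta^3$ and $\zeta^5$ are. Let $x\in A_\hbar$ be a lift of $z^{-4}h^3\in\Cu$. Then
$$b=\zeta^5x-5\zeta^3x\zeta^2+5\zeta^2x\zeta^3-x\zeta^5$$
belongs to $A_\hbar$. If $L$ and $R$ denote the left and right multiplication by $\zeta$ in $A'_\hbar$, we can write
$$b=(L^2+3LR+R^2)(L-R)^3x.$$
Hence $b\in\hbar^3A'_\hbar$, and since $\{z,\cdot\,\}=-z\partial_h$, the element $b/\hbar^3$ reduces to
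$$5z^2\,\{z,\{z,\{z,z^{-4}h^3\}\}\}=-30z.$$
By Proposition \ref{prop:loc} we have $b/\hbar^3\in A_\hbar$, so $z\in A$. This is false, as $z\notin\Cu$.
\end{proof}

\begin{rem}
The triderivation $z^{-4}h^3$ is not the symbol of a differential operator on the cusp (see \cite{SS} for differential operators on singular curves). The theorem says that no other deformation of $\Cu$ can accommodate it either.
\end{rem}

\section{Reductions of Grassmann algebras}\label{sec:grass}

Let $T$ be an algebraic torus, $q_1,\dots,q_k\in\mf t^*$ a family of non-zero weights of $T$, and $n\geq2$ an even number. Let $\Lambda$ be the Grassmann algebra with generators $\theta_{i\alpha},\bar\theta_{i\alpha}$ $(1\leq i\leq k,\ 1\leq\alpha\leq n)$, whose only non-zero brackets are $\{\theta_{i\alpha},\bar\theta_{i\alpha}\}=1$. The $\mf t^*$-valued function
$$\nu=\sum_{i,\alpha}q_i\,\theta_{i\alpha}\bar\theta_{i\alpha}$$
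generates an action of $T$, and we consider the reduction $B=(\Lambda/(\nu))^T$.

A \emph{circuit} is a minimal linearly dependent subfamily of the $q_i$. It satisfies a relation $\sum c_iq_i=0$, unique up to a factor, with all $c_i\neq0$. The family is \emph{unimodular} if in each circuit the coefficients $c_i$ agree up to sign.

\begin{thm}\label{thm:grass}
Let $Z\neq0$ be a Poisson algebra. If $Z\otimes B$ has a quantization then the family $q_1,\dots,q_k$ is unimodular.
\end{thm}
\begin{proof}
For each $i$ we split the $n$ values of $\alpha$ into pairs. This gives a decomposition $\Lambda=\bigotimes_\beta\Lambda_\beta$, where each $\Lambda_\beta$ has four generators $\theta_1,\theta_2,\bar\theta_1,\bar\theta_2$ and belongs to a weight $q_\beta$ from our family. The elements
$$e_\beta=\theta_1\bar\theta_2,\quad f_\beta=\theta_2\bar\theta_1,\quad h_\beta=\theta_1\bar\theta_1-\theta_2\bar\theta_2,\quad\nu_\beta=\theta_1\bar\theta_1+\theta_2\bar\theta_2$$
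span a copy of $\mf{gl}_2$. We denote its subalgebra $\mf{sl}_2$ by $\mf s_\beta$. We have
$$\nu=\sum_\beta q_\beta\nu_\beta,\qquad e_\beta\nu_\beta=0,\qquad h_\beta^2=-\nu_\beta^2\neq0,\qquad\nu_\beta^3=0.$$
The eigenvalues of $\{h_\beta,\cdot\,\}$ on $\Lambda_\beta$ lie between $-2$ and $2$, and the eigenspace for $2$ is spanned by $e_\beta$. The $\mf s_\beta$-invariants are spanned by $1,\nu_\beta,\nu_\beta^2$ and by the elements $\theta_1\theta_2$, $\bar\theta_1\bar\theta_2$, whose $T$-weights are $\pm2q_\beta$. Notice that a product of distinct $e_\beta$ is non-zero in $B$, since it is not in the ideal generated by the monomials $\theta_{i\alpha}\bar\theta_{i\alpha}$.

Let $A_\hbar$ be a quantization of $A=Z\otimes B$. The algebra $A$ is a direct sum of finite-dimensional modules over $\mf s=\bigoplus\mf s_\beta$, so $H^2(\mf s,A)=0$. We can therefore lift $\mf s\subset A$, order by order, to a morphism of Lie algebras $\mf s\to(A_\hbar,[\,,\,]/\hbar)$. Dividing the lifts by $\hbar$, we get mutually commuting $\mf{sl}_2$-triples $E_\beta,F_\beta,H_\beta$ in $A_\hbar[\hbar^{-1}]$.

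We first look at one triple, omitting the index. If $E^2$ were non-zero, its symbol would be an eigenvector of $\{h,\cdot\,\}$ with eigenvalue $4$. Hence $E^2=0$, and similarly $F^2=0$. Commuting these relations with $F$ and $E$ respectively, we get
$$HE=E=-EH,\qquad FH=F=-HF,$$
and one more commutator gives $H^2=EF+FE$. It follows that $\epsilon=H^2$ is an idempotent which acts as the identity on $E$, $F$, $H$ from both sides.

Now let a circuit be given. We choose one index $\beta$ for each of its members and call the resulting set $P$, so that $\sum_{\beta\in P}c_\beta q_\beta=0$. Let $w=\prod_{\beta\notin P}E_\beta$. We claim that
\begin{equation}\label{eq:mixed}
y:=w\prod_{\beta\in P\setminus Q}E_\beta\prod_{\beta\in Q}(1-\epsilon_\beta)=0
\end{equation}
for every non-empty proper subset $Q\subset P$. Suppose not. The symbol $\bar y$ is invariant under $\mf s_\beta$ for $\beta\in Q$, and has $h_\beta$-eigenvalue $2$ for $\beta\notin Q$. By complete reducibility it comes from an element of $Z\otimes\Lambda^T$ with the same properties. Such an element is the product of $e'=\prod_{\beta\notin Q}e_\beta$ with a $T$-invariant element of $Z\otimes\bigotimes_{\beta\in Q}\Lambda_\beta^{\mf s_\beta}$. The weights $q_\beta$, $\beta\in Q$, are linearly independent, so the latter element is a polynomial in the $\nu_\beta$. For the same reason, the relation
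$$0=e'\nu=\sum_{\beta\in Q}q_\beta\,e'\nu_\beta$$
in $B$ gives $e'\nu_\beta=0$ for each $\beta\in Q$. Thus $\bar y=a\otimes e'$ with $0\neq a\in Z$, and so $\bar ye_\beta\neq0$ for $\beta\in Q$. This contradicts $yE_\beta=0$, and \eqref{eq:mixed} is proved.

As $\epsilon_\beta=E_\beta F_\beta+F_\beta E_\beta$, we can replace the factors $E_\beta$, $\beta\in P\setminus Q$, in \eqref{eq:mixed} by $\epsilon_\beta$. Expanding $1=\prod_{\beta\in P}(\epsilon_\beta+(1-\epsilon_\beta))$, we find that
$$w\epsilon_\gamma=w\prod_{\beta\in P}\epsilon_\beta\qquad\text{for every }\gamma\in P.$$
In particular $wH_\gamma^2$ does not depend on $\gamma\in P$. We multiply by the appropriate power of $\hbar$ and reduce modulo $\hbar$. The result is that $\bar w\nu_\gamma^2\in B$ does not depend on $\gamma\in P$, where $\bar w=\prod_{\beta\notin P}e_\beta$.

It remains to compute these elements. The subspace $\bar w\,\C[\nu_\beta\mid\beta\in P]\subset\Lambda$ consists of the vectors which are $\mf{gl}_2$-invariant for $\beta\in P$ and have the weight of $e_\beta$ for $\beta\notin P$. The components of $\nu$ are invariant under all the copies of $\mf{gl}_2$. The image of this subspace in $B$ is therefore
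$$\C[\nu_\beta\mid\beta\in P]\Big/\Bigl(\nu_\beta^3,\ \sum_{\beta\in P}q_\beta\nu_\beta\Bigr)\cong\C[\tau]/(\tau^3),\qquad\nu_\beta\mapsto c_\beta\tau.$$
Since $\tau^2\neq0$, the number $c_\gamma^2$ does not depend on $\gamma$.
\end{proof}

For tori of rank one there is no other obstruction.

\begin{prop}\label{prop:converse}
If $T=\C^*$ and the weights agree up to sign then $B$ has a quantization.
\end{prop}
\begin{proof}
Exchanging $\theta$ with $\bar\theta$ where necessary, we may assume that the weights are equal. Then $\Lambda=\bigwedge(V\oplus V^*)$ with $\dim V=kn=2m$, and $\Lambda^T=\bigoplus_j\bigwedge^jV\otimes\bigwedge^jV^*$. Multiplication by $\nu$ is the raising operator of the Lefschetz action of $\mf{sl}_2$, so $\dim B=\binom{2m}m^2$.

The $T$-invariant part $\bigoplus_j\End(\bigwedge^jV)$ of the Clifford algebra is a filtered algebra with associated graded $\Lambda^T$. We give its quotient $\End(\bigwedge^mV)$ the induced filtration. The operator acting by $j-m$ on $\bigwedge^jV$ vanishes in the quotient, and its leading term is a multiple of $\nu$. So $B$ maps onto $\operatorname{gr}\End(\bigwedge^mV)$, and the dimensions agree. The completed Rees algebra is the required quantization.
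\end{proof}

\section{Poisson structures on moduli spaces of flat connections}\label{sec:moduli}

From now on $\Sigma$ is closed, of genus $g\geq2$, and $n=2g-2$. Let $\Sigma^\circ$ be the complement of an open disk in $\Sigma$, with a base point on its boundary. The group $\pi_1\Sigma^\circ$ is free on $a_1,b_1,\dots,a_g,b_g$, and the boundary is the loop $r=\prod_j[a_j,b_j]$. Let
$$R^\circ=\Hom(\pi_1\Sigma^\circ,G)=G^{2g},$$
and let $I\subset\Of(R^\circ)$ be the ideal given by the equation $\rho(r)=1$. Thus $A_\Sigma(G)=(\Of(R^\circ)/I)^G$.

Let $t\in(S^2\g)^\g$ be the inverse of the invariant form. A Lie subalgebra $\mf c\subset\g$ is called \emph{coisotropic} if $t$ maps to zero in $S^2(\g/\mf c)$. The algebra $\Of(R^\circ)$ has a $G$-invariant quasi-Poisson bracket \cite{AKM}, and we use the following properties of it \cite{AKM,MT,LS1}.
\begin{enumerate}
\item The bracket is natural in $(G,t)$ and linear in $t$.
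\item If $\mf c$ is coisotropic then $\Of(R^\circ)^{\mf c}$ is a Poisson algebra.
\item Suppose that $df$ and $df'$ vanish at $\rho$ on the tangent space of the $G$-orbit, so that they are classes in $H_1(\Sigma^\circ,\g^*_\rho)$. Then $\{f,f'\}(\rho)$ is their intersection number, the coefficients being paired by $t$.
\item The map $\rho\mapsto\rho(r)$ is a moment map. Consequently the bracket of two elements of $A_\Sigma(G)$ can be defined as the class of the bracket of any two representatives. This is the Goldman bracket.
\end{enumerate}
The overall normalization of the bracket plays no role below. For supergroups the definitions and these properties are the same, with the usual signs.

We now introduce our groups. Let $D$ be a connected commutative linear algebraic group with Lie algebra $\dd$. Let $M$ be a finite-dimensional representation of $D$, purely even or purely odd, with no trivial composition factor. We give $W=M\oplus M^*$ its canonical (super)symmetric form and consider the double extension \cite{MR}
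$$\g=\dd\oplus W\oplus\dd^*.$$
Here $\dd^*$ is central, $[d,w]=dw$, and $[w,w']\in\dd^*$ is given by $\la[w,w'],d\ra=\la dw,w'\ra$. The invariant form is the sum of the form on $W$ and the pairing of $\dd$ with $\dd^*$. Let $N$ be the unipotent (super)group with the Lie algebra $\mf n=W\oplus\dd^*$, and let
$$G(D,M)=N\rtimes D.$$

Let $\theta_\alpha\in M$ and $\bar\theta_\alpha\in M^*$ $(1\leq\alpha\leq n)$ denote the components of a point of $M^n\oplus M^{*n}=T^*(M^n)$. The action of $D$ on this space has the moment map
$$\nu(d)=\sum_\alpha\la\bar\theta_\alpha,d\,\theta_\alpha\ra,\qquad d\in\dd,$$
and we set
$$B(D,M)=\bigl(\Of(M^n\oplus M^{*n})/(\nu)\bigr)^D.$$

A point $\rho\in R^\circ$ projects to a homomorphism $\lambda:\pi_1\Sigma\to D$. The function
$$s(\rho)=\det\bigl(1-\lambda(a_1)\bigr)|_M$$
is $G$-invariant. By our assumption on $M$, the open set $U=\{s\neq0\}\subset D^{2g}$ is not empty.

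\begin{thm}\label{thm:split}
For $G=G(D,M)$ there is an isomorphism of Poisson algebras
$$A_\Sigma(G)[s^{-1}]\cong Z\otimes B(D,M),$$
where $Z$ is $\Of(U\times(\dd^*)^{2g})$ with some Poisson bracket.
\end{thm}
\begin{proof}
Localization at $s$ commutes with taking invariants, so we work over $U$. We write
$$\rho(\gamma)=\exp\bigl(\xi(\gamma)+p(\gamma)\bigr)\lambda(\gamma),\qquad\xi(\gamma)\in W,\quad p(\gamma)\in\dd^*.$$
Then $\xi$ is a $1$-cocycle of $\pi_1\Sigma^\circ$ with values in $W_\lambda$. Conjugation by $\exp w$ adds the coboundary $(1-\lambda(\gamma))w$ to $\xi$, and $\dd^*$ acts trivially. As $1-\lambda(a_1)$ is invertible on $W$, the subscheme $S=\{\xi(a_1)=0\}$ is a $D$-stable global slice for the action of $N/\exp\dd^*$. We identify $\Of(S)$ with the algebra of $N$-invariant functions. The subalgebra $\mf n$ is coisotropic, so $\Of(S)$ is a Poisson algebra by (2), and
\begin{equation}\label{eq:slice}
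A_\Sigma(G)[s^{-1}]=\bigl(\Of(S)/(\xi(r),p(r))\bigr)^D.
\end{equation}

Let us choose coordinates on $S$. We have
$$\xi(r)=\sum_j\bigl(1-\lambda(b_j)\bigr)\xi(a_j)+\bigl(\lambda(a_j)-1\bigr)\xi(b_j).$$
So we can use $\lambda$, the $2g$ vectors $p(a_j),p(b_j)$, the vector $\xi(r)$, and the $n$ vectors $\xi(a_j),\xi(b_j)$ with $j\geq2$. The last $n$ vectors are coordinates on $H^1(\Sigma,W_\lambda)$.

Let $\mathcal R\subset\End M$ be the commutative algebra spanned by the image of $D$. It contains the image of $\dd$. The universal $\lambda$ defines a local system $\mathcal L$ of rank one over $\Of(U)\otimes\mathcal R$. The computation just made shows that $H^1(\Sigma,\mathcal L)$ and $H^1(\Sigma,\mathcal L^{-1})$ are free of rank $n$ and commute with base change. Their cup product pairing is perfect, since it is so at every maximal ideal by Poincar\'e duality. We choose dual bases and tensor them over $\mathcal R$ with $M$ and $M^*$. This replaces the last $n$ vectors, $D$-equivariantly, by linear coordinates $\theta_\alpha\in M$, $\bar\theta_\alpha\in M^*$. In these coordinates the cup product of $H^1(\Sigma,M^*_\lambda)$ with $H^1(\Sigma,M_\lambda)$, with an element $d\in\mathcal R$ inserted, is $\sum_\alpha\la\bar\theta_\alpha,d\,\theta_\alpha\ra$.

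If $\xi(r)=0$ then $\rho$ gives a homomorphism $\pi_1\Sigma\to G/\exp\dd^*$. The element $p(r)$ is the obstruction to lifting it to $G$, evaluated on the fundamental class. The cocycle of this central extension is $\frac12[w,\delta w']$, for elements $(w,\delta),(w',\delta')\in W\rtimes D$. Hence $p(r)$ is $\pm\frac12[\xi\cup\xi]$, i.e.\ $\pm\nu(\theta,\bar\theta)$ (cf.\ \cite{Go}). The ideal in \eqref{eq:slice} is thus $(\xi(r),\nu)$.

Next we compute the bracket. The automorphism of $G$ acting by $1$, $c$, $c^2$ on $\dd$, $W$, $\dd^*$ multiplies $t$ by $c^2$. By (1), the bracket has degree $-2$ for the grading
$$\deg\lambda=0,\qquad\deg\xi=1,\qquad\deg p=2.$$
The brackets between the components of $\theta,\bar\theta,\xi(r)$ are therefore functions of $\lambda$, and can be evaluated at $\xi=p=0$. These points are fixed by $D$ and our functions are $N$-invariant, so (3) applies. The components of $\xi(r)$ are cycles supported on the boundary and have zero intersection with every class. The intersection form on $H_1(\Sigma,W^*_\lambda)$ is inverse to the cup product form. Thus $\xi(r)$ commutes with $\theta$ and $\bar\theta$, while $\theta,\bar\theta$ have the canonical brackets of $T^*(M^n)$, up to a common constant which we absorb into $\bar\theta$.

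The Hamiltonian derivations of the components of $\theta,\bar\theta$ commute. They are locally nilpotent, as they lower the degree, and they act on $\theta,\bar\theta$ as the partial derivatives. By Taylor's formula,
$$\Of(S)=Z'\otimes\Of(M^n\oplus M^{*n}),$$
where $Z'$ is their common kernel. It is a $D$-stable Poisson subalgebra containing $\xi(r)$, and it projects isomorphically to $\Of(S)/(\theta,\bar\theta)$. Hence $Z=Z'/(\xi(r))$ is $\Of(U\times(\dd^*)^{2g})$, with the trivial action of $D$. Now \eqref{eq:slice} is the required isomorphism of algebras. It preserves the brackets by (4), since we can choose the representatives in the two commuting factors of $\Of(S)$.
\end{proof}

\section{Moduli spaces with no quantization}

By Proposition \ref{prop:loc} and Theorem \ref{thm:split}, it remains to choose $D$ and $M$ so that $B(D,M)$ is obstructed.

\subsection{Solvable groups}

We first show that any singularity can be made to appear. The encoding of equations by rank conditions is in the tradition of the universality theorems known as Murphy's law \cite{Va}.

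\begin{prop}\label{prop:murphy}
For every affine scheme $Y$ of finite type and every $g\geq2$ there are a group $D$, an even representation $M$ as above, and an element $f\in B(D,M)$, such that
$$B(D,M)[f^{-1}]\cong\Of\bigl(T^*(PGL_n\times\C^*)\bigr)\otimes\Sy(Y)$$
as Poisson algebras.
\end{prop}
\begin{proof}
After adding variables we may assume that $Y\subset\C^m$ is given by equations
$$Q(u)=\sum_{i,j}\alpha_{ij}u_iu_j+\sum_i\beta_iu_i+\gamma=0$$
of degree at most two. Let $\ell=n+m$. Let $\mathcal V$ be the vector space of $\ell\times\ell$ matrices
$$\begin{pmatrix}x1_n&C\\C^T&E\end{pmatrix},$$
where all the rows of the $n\times m$ matrix $C$ vanish except for the first one, $(c_1,\dots,c_m)$, and
$$\sum_{i,j}\alpha_{ij}E_{ij}+\sum_i\beta_ic_i+\gamma x=0$$
for each of the equations $Q$.

Let $M=M_1\oplus M_2$ with $M_1=M_2=\C^\ell$. We regard $\mathcal V$ as a subspace of $M_1\otimes M_2^*$, and let $\mf a\subset\Hom(M_1,M_2)$ be its annihilator. We take $D=\C^*\times\mf a$, where $\C^*$ acts on $M$ by scalars and $a\in\mf a$ acts by $(m_1,m_2)\mapsto(m_1,m_2+am_1)$.

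We view $M^n\oplus M^{*n}$ as the cotangent bundle of $X=M_1^n\times M_2^{*n}$, the space of pairs $(y,y')$ of $n\times\ell$ matrices. The action of $\C^*$ is the cotangent lift of $(y,y')\mapsto(cy,c^{-1}y')$. The Hamiltonians $\nu(a)$, $a\in\mf a$, are functions on $X$, namely the linear equations expressing that $y^Ty'\in\mathcal V$.

Write $y=(y_0\,|\,y_1)$ and $y'=(y_0'\,|\,y_1')$ with square blocks $y_0,y_0'$, and
$$y^Ty'=\begin{pmatrix}K&C\\C'&E\end{pmatrix}.$$
The function $f=K_{11}\det K$ is $D$-invariant. On the open set $\{f\neq0\}\subset X$ the matrices $y_0,K,C,C'$ are coordinates, and $E=C'K^{-1}C$. This open set is thus $GL_n\times X'$, where $X'$ is the space of triples $(K,C,C')$ with $f\neq0$. The group $\C^*$ acts only on the first factor, by scaling, and the equations $\nu(a)=0$ involve only the second.

Let $x=K_{11}$ and $u_i=C_{1i}/x$. Some of the equations say that $K=x1_n$, that $C'=C^T$, and that the other rows of $C$ vanish. They set to zero a system of coordinates on $X'$ complementary to $(x,u)$. Modulo these equations we have $E_{ij}=xu_iu_j$, and the remaining equations become $xQ(u)=0$. So the subscheme of $X'$ cut out by the $\nu(a)$ is $\C^*\times Y$.

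The reduction of $T^*GL_n$ by $\C^*$ is $T^*PGL_n$. The reduction of $T^*X'$ by $\mf a$ gives, by definition, the algebra $\Sy(\C^*\times Y)=\Of(T^*\C^*)\otimes\Sy(Y)$.
\end{proof}

\begin{thm}\label{thm:even}
Let $\Sigma$ be a closed oriented surface of genus $g\geq2$. There is a connected solvable linear algebraic group $G$, with a non-degenerate invariant symmetric form on its Lie algebra, such that neither $A_\Sigma(G)$ nor its quotient by the nilradical has a quantization.
\end{thm}
\begin{proof}
We apply Proposition \ref{prop:murphy} to the cusp, written as
$$w=u^2,\qquad v^2=uw$$
in $\C^3$, and set $G=G(D,M)$. By Theorem \ref{thm:split} and Proposition \ref{prop:cusp}, inverting first $s$ and then $f$ turns $A_\Sigma(G)$ into
$$Z\otimes\Of\bigl(T^*(PGL_n\times\C^*)\bigr)\otimes\Cu.$$
This algebra is an integral domain, so it is also the corresponding localization of the quotient of $A_\Sigma(G)$ by its nilradical. By Theorem \ref{thm:cusp} it has no quantization, and Proposition \ref{prop:loc} finishes the proof.
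\end{proof}

In this example $\ell=2g+1$ and $\dim\mathcal V=11$, so $\dim G=2\ell^2+4\ell-20$. In genus $2$ the group has dimension $50$.

\begin{rem}
The obstruction appears only when the last disk is glued in. For the same $G$, the algebra $\Of(R^\circ)^G$ attached to $\Sigma^\circ$ is quantized by the star product of \cite{LS2}. Theorem \ref{thm:even} shows that no form of quantum Hamiltonian reduction can turn this into a flat deformation of $A_\Sigma(G)$.
\end{rem}

\subsection{Supergroups}

The algebra $\Cu$ is not finitely generated, and the group in Theorem \ref{thm:even} grows with the genus. Both features can be avoided if we use odd variables.

Let $D=T$ be a torus and $M$ a purely odd representation with non-zero weights $q_1,\dots,q_k$. Then $B(T,M)$ is the finite-dimensional algebra $B$ of Section \ref{sec:grass}. For $T=\C^*$ and a single weight $1$, the Lie superalgebra of $G(T,M)$ is $\mf{gl}(1|1)$.

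\begin{thm}\label{thm:odd}
Let $G=G(T,M)$, and suppose that the weights of $M$ do not form a unimodular family. Then $A_\Sigma(G)$ has no quantization for any closed oriented surface $\Sigma$ of genus $g\geq2$. The same is true for the image of $\Of(R^\circ)^G$ in $A_\Sigma(G)$.
\end{thm}
\begin{proof}
The number $n=2g-2$ is even and positive. The first statement thus follows from Theorems \ref{thm:split} and \ref{thm:grass} and Proposition \ref{prop:loc}. Since $T$ is reductive, the map
$$\Of(R^\circ)^G[s^{-1}]=\Of(S)^T\to A_\Sigma(G)[s^{-1}]$$
is onto. The two algebras in the statement therefore have the same localization at $s$.
\end{proof}

The smallest examples have $T=\C^*$ and two weights of different absolute values, so that $\dim G=(2|4)$. If we take the weights $1$ and $3$ then $-1\in T$ acts on $\Of(R^\circ)$ as the parity operator, and $A_\Sigma(G)$ is an ordinary commutative Poisson algebra.

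For $T=\C^*$ we can say exactly when the open part of the moduli space is quantizable.

\begin{cor}
Let $G=G(\C^*,M)$ with $M$ purely odd, and let $g\geq2$. Then $A_\Sigma(G)[s^{-1}]$ has a quantization if and only if the weights of $M$ agree up to sign.
\end{cor}
\begin{proof}
The condition is necessary by Theorems \ref{thm:split} and \ref{thm:grass}. If it holds then $B$ has a quantization by Proposition \ref{prop:converse}. So does $Z$, as every Poisson structure on a smooth affine variety can be quantized \cite{Ko,Ye}. We take the tensor product of the two quantizations.
\end{proof}

We do not know whether unimodularity is also sufficient for tori of higher rank.

\end{document}
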